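\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tg}{\tilde{g}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[A short proof of the stability of KP-II line solitons]
{A short proof of the stability of line solitons\\ for the KP-II equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mizumachi's theorem that line solitons of the KP-II
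equation are nonlinearly stable under perturbations which decay exponentially
as $x\to\infty$, with the original hypotheses and rates of decay.
An explicit operator, of second order in $x$, maps solutions of the linearized
equation to solutions of the free equation and takes the place of the semigroup
estimates. The phase of the crest is defined by an ordinary differential
equation instead of an orthogonality condition. One local conservation law
reduces the decay of the modulation parameters to a scalar inequality at each
transverse frequency, and it also gives the $L^2$ bound.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}
The KP-II equation
\begin{equation}\label{eq:KPII}
\pd_x(\pd_tu+\pd_x^3u+3\pd_x(u^2))+3\pd_y^2u=0\,,\quad t>0\,,\ (x,y)\in\R^2\,,
\end{equation}
was introduced in \cite{KP} to decide whether the solitary waves
$$\varphi_c(x-2ct)\,,\qquad \varphi_c(x)=c\sech^2\big(\sqrt{c/2}\,x\big)\,,$$
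of the KdV equation survive perturbations that depend on a transverse variable.
As solutions of \eqref{eq:KPII}, these waves are called line solitons.

Molinet, Saut and Tzvetkov \cite[Theorem~1.2]{MST} solved the Cauchy problem
near a line soliton. For every integer $k\ge0$ and every real
$v_0\in H^k(\R^2)$, there is a global strong solution with
$u(0)=\varphi_c+v_0$, unique in a space of Bourgain type, and
$v_0\mapsto u-\varphi_c(x-2ct)$ is continuous from $H^k(\R^2)$ to
$C([0,T];H^k(\R^2))$ for every $T>0$. We always refer to this solution.
Its existence and continuous dependence are the only facts about
\eqref{eq:KPII} that we use without proof.

The linearized problem was studied by Burtsev \cite{Bu} and by Alexander, Pego
and Sachs \cite{APS}. Mizumachi and Tzvetkov \cite{MT} proved nonlinear
stability for perturbations periodic in $y$. On $\R^2$ the amplitude and the
phase of the soliton must be allowed to vary along the crest, and stability was
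proved by Mizumachi \cite[Theorem~1.1]{Mi15} in the following form.

\begin{theorem}\label{thm:main}
Let $c_0>0$ and $0<a<\sqrt{c_0/2}$. There are $\eps_0>0$ and $C>0$ with the
following property. Suppose that $u(0,x,y)=\varphi_{c_0}(x-x_0)+v_0(x,y)$ and
$$\eps:=\|e^{a(x-x_0)}v_0\|_{L^2(\R^2)}+\|e^{a(x-x_0)}v_0\|_{L^1_yL^2_x}
+\|v_0\|_{L^2(\R^2)}<\eps_0\,.$$
Then there are $C^1$ functions $c(t,y)$ and $x(t,y)$ such that for all $t\ge0$,
\begin{align}
\label{OS}
& \|u(t,x,y)-\varphi_{c(t,y)}(x-x(t,y))\|_{L^2(\R^2)}\le C\eps\,,\\
\label{phase1}
& \sup_{y\in\R}\,(|c(t,y)-c_0|+|x_y(t,y)|)\le C\eps(1+t)^{-1/2}\,,\\
\label{phase2}
& \|x_t(t,\cdot)-2c(t,\cdot)\|_{L^2(\R)}\le C\eps(1+t)^{-3/4}\,,\\
\label{AS}
& \|e^{ax}(u(t,x+x(t,y),y)-\varphi_{c(t,y)}(x))\|_{L^2(\R^2)}
\le C\eps(1+t)^{-3/4}\,.
\end{align}
\end{theorem}

\begin{remark}
In \cite{Mi15} the weight in $\eps$ is written as $e^{ax}$. For a given $x_0$
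this only changes the constants. That paper also proves orbital instability and
finds the Burgers profiles of $c$ and $x_y$; we do not treat these two results.
\end{remark}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}.
The proof in \cite{Mi15} first estimates the linearized semigroup, by inverting
two linearized Miura transformations and interpolating between weights. It then
fixes $c$ and $x$ by nonlinear orthogonality conditions, after adding an
auxiliary wave behind the soliton. The resulting modulation equations are
implicit and nonlocal, and their analysis requires the inversion of operator
matrices and many commutator estimates. The extensions to other classes of data
in \cite{Mi18,Mi19} build on the same scheme. Pompili \cite{Po} gave a
different approach through the B\"acklund transformation, which yields $L^2$
stability for data in a manifold of codimension one. See \cite{VA} for the
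inverse scattering method and \cite{Mi26} for recent work on the linear theory
of other line soliton solutions.

Our proof rests on three observations. Let $c_0=2$.

First, the operator
$$D=\pd_x^2+4\tanh x\,\pd_x+4-\pd_x^{-2}\pd_y^2$$
maps solutions of the equation linearized at the soliton to solutions of the
equation linearized at $0$. The latter decay exponentially in the weighted
space. The only bad term in the weighted energy identity is localized in $x$,
and it is controlled by a weak norm of $Dv$ and two resonant components of the
remainder $v$. Thus we need no estimate for the linearized semigroup, and the
loss of derivatives in $D$ is harmless.

Second, no orthogonality condition is needed. We define the phase by an explicit
ordinary differential equation, which makes it follow one resonant component of
the solution. The amplitude is the other component.

Third, the conservation law for $u^2$, written along the crest, shows that the
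critical quadratic terms in the equations for these components are derivatives
up to an integrable error. Their decay then follows from a scalar inequality at
each transverse frequency. The same error term is the growth rate of
$\|v\|_{L^2}^2$, so no auxiliary wave is needed either.

Several ingredients come from earlier work. The weighted space goes back to
Pego and Weinstein \cite{PW}, the virial identity for \eqref{eq:KPII} to de
Bouard and Martel \cite{dBM}, and the resonant modes to \cite{Bu,Mi15}.
From \cite{Mi15} we also take the use of band-limited parameters, the absorption
of the potential at high transverse frequencies, and the idea that the $L^2$
density of the soliton is the right variable for the amplitude equation.
The operator $D$ is the transpose of the map that sends plane waves to squared
eigenfunctions, a classical tool for linearized integrable equations
(see \cite{Sa}). Combining a virial estimate with an estimate for a transformed
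problem follows Martel \cite{Ma} and Kowalczyk, Martel and Mu\~noz \cite{KMM}.
Phases defined by relaxation are used for stochastic fronts in \cite{KS}, and
the subtraction of $\gamma\varphi'$ in \eqref{eq:defW} is familiar from the
theory of periodic waves \cite{JZ}.

The paper is arranged as follows. Section~\ref{sec:linear} contains the linear
theory. We decompose the solution in Section~\ref{sec:decomp} and derive the
conservation law in Section~\ref{sec:law}. The modulation parameters are
estimated in Section~\ref{sec:apriori} and the remainder in
Section~\ref{sec:virial}. In Section~\ref{sec:proof} we prove
Theorem~\ref{thm:main}. The Appendix justifies the computations for smooth data.

We close the introduction with some notation. By translation and the scaling
$u\mapsto k^2u(k^3t,kx,k^2y)$, we assume from now on that $x_0=0$, $c_0=2$ and
$0<a<1$. Constants depend only on $a$ unless we say otherwise, and
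$\tau=1+t$. The variable across the crest is called $z$. We write
$$H^s_{\pm a}=\{f\mid e^{\pm az}f\in H^s(\R)\}\,,\quad L^2_a=H^0_a\,,\quad
X=L^2(\R^2;e^{2az}dzdy)\,,$$
and $\la f,g\ra=\int_\R fg\,dz$, without complex conjugation.
The norm of $L^2(\R_y)$ is $\|\cdot\|$, and $\hat f$ is the unitary Fourier
transform in $y$ alone. The operator $\pd_z$ acts on $e^{az}f$ as the Fourier
multiplier $i\xi-a$. Hence it is an isomorphism from $H^{s+1}_a$ to $H^s_a$,
with inverse $\pd_z^{-1}f=-\int_z^\infty f$.

\section{An intertwining operator and the resonant modes}
\label{sec:linear}
Let $\varphi=\varphi_2$, $\chi=\pd_c\varphi_c|_{c=2}=\frac12\varphi+\frac14z\varphi'$
and $K=-\pd_z^2+4-6\varphi$. The equation
$-\varphi_c''+2c\varphi_c-3\varphi_c^2=0$ and the values $\int\varphi=4$,
$\int\varphi^2=16/3$ give
\begin{equation}\label{eq:soliton}
K\varphi'=0\,,\quad K\chi=-2\varphi\,,\quad \int_\R\chi\,dz=1\,,\quad
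\la\varphi,\chi\ra=2\,.
\end{equation}
In the frame of the soliton, the linearizations of \eqref{eq:KPII} at $\varphi$
and at $0$ are generated by $\mL=\pd_zK-3\pd_z^{-1}\pd_y^2$ and
$\mL_0=-\pd_z^3+4\pd_z-3\pd_z^{-1}\pd_y^2$. We write $\mL(\eta)$ and
$\mL_0(\eta)$ for the operators obtained by replacing $\pd_y^2$ by $-\eta^2$.

Let $\mE_\eta(f)=\|f'\|_{L^2_a}^2+\eta^2\|\pd_z^{-1}f\|_{L^2_a}^2$.
As a quadratic form in $e^{az}f$, it has the symbol
\begin{equation}\label{eq:symbol}
\fe(\xi,\eta)=\xi^2+a^2+\frac{\eta^2}{\xi^2+a^2}\ge\max(a^2,2|\eta|)\,.
\end{equation}
The real part of the symbol of $\mL_0(\eta)$ is $-3a\fe-4a(1-a^2)$. Therefore
\begin{equation}\label{eq:free}
\Re(\mL_0(\eta)f,f)_{L^2_a}\le-3a\mE_\eta(f)\,,\qquad
\|e^{t\mL_0(\eta)}f\|_{H^s_a}\le e^{-3a^3t}\|f\|_{H^s_a}\,.
\end{equation}

\subsection{The intertwining operator}
Let $Q=\tanh z$ and
$$D(\eta)=\pd_z^2+4Q\pd_z+4+\eta^2\pd_z^{-2}\,.$$
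This operator is bounded from $H^s_a$ to $H^{s-2}_a$, locally uniformly in $\eta$.

\begin{lemma}\label{lem:D}
We have $D(\eta)\mL(\eta)=\mL_0(\eta)D(\eta)$ on $H^s_a$, and
$D(0)\varphi'=D(0)\chi=0$.
\end{lemma}
\begin{proof}
Since $\sech z\,\pd_z\cosh z=\pd_z+Q$ as operators and $Q'=1-Q^2=\varphi/2$,
\begin{equation}\label{eq:AB}
\begin{split}
A&:=\sech z\,(\pd_z^3-\pd_z)\cosh z=\pd_z^3+3Q\pd_z^2+2\pd_z\,,\\
B&:=\sech z\,\{(\pd_z^2-1)^2+\eta^2\}\cosh z
=\pd_z^4+4Q\pd_z^3+4\pd_z^2+\eta^2\,.
\end{split}
\end{equation}
The first expressions show that $AB=BA$. The second show that
$B=D(\eta)\pd_z^2$ and
\begin{equation}\label{eq:AB2}
3B-4\pd_zA=K\pd_z^2+3\eta^2\,,\qquad 3B\pd_z^{-1}-4A=\mL_0(\eta)\,.
\end{equation}
Hence $\mL(\eta)\pd_z^2=\pd_z(3B-4\pd_zA)$, and
$$D(\eta)\mL(\eta)\pd_z^2=B(3\pd_z^{-1}B-4A)=(3B\pd_z^{-1}-4A)B
=\mL_0(\eta)D(\eta)\pd_z^2\,.$$
The last assertion follows from \eqref{eq:AB} and the identities
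\begin{equation}\label{eq:ker0}
\varphi'=-2\pd_z^2(e^{-z}\sech z)\,,\qquad
\chi=-\tfrac12\pd_z^2(ze^{-z}\sech z)\,.\qedhere
\end{equation}
\end{proof}

\subsection{Resonant modes}
Let $\beta(\eta)=\sqrt{1+i\eta}$ and
$\lambda(\eta)=4i\eta\beta=4(\beta^3-\beta)$.
The function $\Re\beta$ increases from $1$ to $\infty$ with $|\eta|$.
Define $\eta_*>0$ by $\Re\beta(\eta_*)=1+a$; then
$\eta_*=2(1+a)\sqrt{a^2+2a}<7$. For $|\eta|<\eta_*$,
\begin{equation}\label{eq:lambda}
\Re\lambda=-2\eta^2/\Re\beta\le-\eta^2\,,\qquad
\Im\lambda=4\eta\Re\beta=4\eta+O(\eta^3)\,.
\end{equation}
Let $h_\pm=e^{\pm\beta(\eta)z}\sech z$ and
$$g(\eta)=\pd_z^2h_-\,,\quad g^*(\eta)=\pd_zh_+\,,\quad
g_1^*=\Re g^*\,,\quad g_2^*=\frac{\Im g^*}{2\eta}-\frac14\Re g^*\,.$$
Since $g^*(-\eta)=\overline{g^*(\eta)}$, the functions $g_k^*$ are smooth and
even in $\eta$, and
\begin{equation}\label{eq:g*}
g^*(\pm\eta)=(1\pm i\eta/2)g_1^*(\eta)\pm2i\eta g_2^*(\eta)\,.
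\end{equation}

\begin{lemma}\label{lem:modes}
The following hold uniformly on compact subsets of $\{|\eta|<\eta_*\}$.
\begin{enumerate}
\item The functions $g_1^*$, $g_2^*$ and $\tg:=(g^*-\varphi/2)/\eta$ depend
smoothly on $\eta$ with values in $H^2_{-a}$, and $|\pd_z\tg|\lesssim e^{2az}$.
\item Up to errors $O(\eta^2)$, we have $\la\chi,g_1^*\ra=1$,
$\la\varphi',g_2^*\ra=-1$ and $\la\varphi',g_1^*\ra=\la\chi,g_2^*\ra=0$.
\item Let $f\in H^3_a$ and $\alpha_k=\la f,g_k^*\ra$. Then
\begin{gather}
\label{eq:eigen}
\la\mL(\eta)f,g^*(\pm\eta)\ra=\lambda(\pm\eta)\la f,g^*(\pm\eta)\ra\,,\\
\label{eq:eigen2}
|\la\mL(\eta)f,g_1^*\ra|+|\la\mL(\eta)f,g_2^*\ra-2\alpha_1|
\lesssim\eta^2(|\alpha_1|+|\alpha_2|)\,.
\end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g^*(0)=\varphi/2$ and
$|\pd_\eta^j\pd_z^kh_+|\lesssim_{j,k}(1+|z|)^je^{z\Re\beta}\sech z$.
Since $1\le\Re\beta<1+a<2$, Taylor's formula gives (1).

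Next, $\pd_\eta g^*(0)=\frac i2\pd_z\{z(1+Q)\}=i\int_{-\infty}^z\chi$. Thus
$g_1^*(0)=\varphi/2$ and $g_2^*(0)=\frac12\int_{-\infty}^z\chi-\frac18\varphi$.
At $\eta=0$, the values in (2) now follow from \eqref{eq:soliton}. The errors
are $O(\eta^2)$ because $g_k^*$ is even in $\eta$.

By \eqref{eq:AB}, $Bh_\pm=0$ and $4Ah_\pm=\pm\lambda h_\pm$. Integrating by parts
and using \eqref{eq:AB2}, we get
$$\la\mL(\eta)f,\pd_zh_+\ra=-\la f,(K\pd_z^2+3\eta^2)h_+\ra
=\la f,4\pd_zAh_+\ra=\lambda\la f,\pd_zh_+\ra\,.$$
This is \eqref{eq:eigen}, because $\mL(-\eta)=\mL(\eta)$. The sum and the
difference of the two identities \eqref{eq:eigen} give
\begin{align*}
\la\mL(\eta)f,g_1^*\ra&=\alpha_1\Re\lambda
-(2\alpha_2+\tfrac12\alpha_1)\eta\Im\lambda\,,\\
\la\mL(\eta)f,g_2^*+\tfrac14g_1^*\ra&=2\alpha_1\Re\beta
+(\alpha_2+\tfrac14\alpha_1)\Re\lambda\,,
\end{align*}
and \eqref{eq:eigen2} follows from \eqref{eq:lambda}.
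\end{proof}

\begin{lemma}\label{lem:kernel}
Let $f\in H^1_a$ and $D(\eta)f=0$. If $|\eta|<\eta_*$, assume also that
$\la f,g_1^*(\eta)\ra=\la f,g_2^*(\eta)\ra=0$. Then $f=0$.
\end{lemma}
\begin{proof}
Let $h=\pd_z^{-2}f\in H^3_a$. By \eqref{eq:AB}, $h\cosh z$ is annihilated by
$(\pd_z^2-1)^2+\eta^2$. So it is a combination of $e^{\pm\beta z}$ and
$e^{\pm\bar\beta z}$ if $\eta\ne0$, and of $e^{\pm z}$ and $ze^{\pm z}$ if
$\eta=0$. The terms with the sign $+$ are absent, since $e^{az}h$ is square
integrable at $+\infty$. If $|\eta|\ge\eta_*$, then $\Re\beta\ge1+a$, and square
integrability at $-\infty$ excludes the other terms as well.

If $\eta=0$, then $f$ is a combination of $\varphi'$ and $\chi$ by
\eqref{eq:ker0}, and $f=0$ by Lemma~\ref{lem:modes}~(2).

If $0<|\eta|<\eta_*$, then $f$ is a combination of $g(\eta)$ and $g(-\eta)$,
and $\la f,g^*(\pm\eta)\ra=0$ by \eqref{eq:g*}. By \eqref{eq:AB2},
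$\mL(\eta)g(\eta)=-4\pd_z^2Ah_-=\lambda(\eta)g(\eta)$. As
$\lambda(\eta)\ne\lambda(-\eta)$, \eqref{eq:eigen} shows that
$\la g(\eta),g^*(-\eta)\ra=0$. On the other hand,
$$\la g(\eta),g^*(\eta)\ra
=\int_{-1}^1(i\eta+2\beta Q+2Q^2)(\beta-Q)\,dQ=2i\eta\beta\ne0\,.$$
The same is true with $\eta$ replaced by $-\eta$. Hence $f=0$.
\end{proof}

\subsection{Control of the potential}
The next lemma is our substitute for linear stability. Let $\eta_2=12/a$.

\begin{lemma}\label{lem:coercive}
There are $\eta_1\in(0,\eta_*)$ and $C>0$ such that for all $\eta\in\R$ and
$f\in H^1_a$,
\begin{multline*}
12\int_\R e^{2az}\varphi|f|^2\,dz\le a\mE_\eta(f)
+C\mathbf{1}_{|\eta|\le\eta_2}\|D(\eta)f\|_{H^{-4}_a}^2\\
+C\mathbf{1}_{|\eta|\le\eta_1}\sum_{k=1,2}|\la f,g_k^*(\eta)\ra|^2\,.
\end{multline*}
\end{lemma}
\begin{proof}
For $|\eta|>\eta_2$, the left side is at most
$24\|f\|_{L^2_a}^2\le a\mE_\eta(f)$ by \eqref{eq:symbol}.

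Suppose that the lemma is false. Then for each $j\ge2$ the inequality with
$\eta_1=(1-1/j)\eta_*$ and $C=j$ fails for some $\eta^{(j)}\in[-\eta_2,\eta_2]$
and some $f_j$, which we normalize so that the left side is $1$.
The sequence $f_j$ is bounded in $H^1_a$. Along a subsequence,
$\eta^{(j)}\to\eta$ and $f_j\rightharpoonup f$ in $H^1_a$.
The functions $e^{az}f_j$ are uniformly bounded and converge pointwise, and
$\varphi\in L^1(\R)$, so $f\ne0$.
Since $D(\eta^{(j)})f_j\to0$ in $H^{-4}_a$, we have $D(\eta)f=0$.
If $|\eta|<\eta_*$, the last sum is present for large $j$, and therefore
$\la f,g_k^*(\eta)\ra=0$ for $k=1$, $2$. This contradicts
Lemma~\ref{lem:kernel}.
\end{proof}

We fix this $\eta_1$ for the rest of the paper. It depends only on $a$ and need
not be small. Note that $\eta_1<\eta_2$.

\section{Decomposition of the solution}
\label{sec:decomp}
In Sections~\ref{sec:decomp}--\ref{sec:virial} we assume that
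$v_0\in\pd_xC_0^\infty(\R^2)$. Let $\tu(t,x,y)=u(t,x+4t,y)-\varphi(x)$.
By Lemma~\ref{lem:smooth} in the Appendix, for every $k\ge0$,
\begin{equation}\label{eq:reg}
\tu\,,\ e^{ax}\tu\in C^1([0,\infty);H^k(\R^2))\,,\qquad
\pd_x^{-1}\tu\in C([0,\infty);H^k(\R^2))\,,
\end{equation}
and $u_t+u_{xxx}+3(u^2)_x+3\pd_x^{-1}u_{yy}=0$. This regularity justifies the
computations below. It is not used in any estimate.

Let $Y$ be the space of real $f\in L^2(\R_y)$ such that $\hat f$ is supported in
$[-\eta_1,\eta_1]$. Then $Y\subset L^\infty(\R)$, and $\pd_y$ is bounded on $Y$.
For real $f\in X$, define $P_1f$, $P_2f\in Y$ by
$$\widehat{P_kf}(\eta)=\mathbf{1}_{|\eta|\le\eta_1}
\la\hat f(\cdot,\eta),g_k^*(\eta)\ra\,.$$
Given $t\ge0$ and $\gamma\in Y$, let $U(z,y)=u(t,z+4t+\gamma(y),y)$ and
\begin{equation}\label{eq:defW}
\begin{gathered}
V=U-\varphi\,,\qquad W=V-\gamma\varphi'\,,\\
b=P_1W\,,\qquad\Gamma=P_2W\,,\qquad\rho=\Gamma-\gamma\,.
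\end{gathered}
\end{equation}
By \eqref{eq:reg}, the map $(t,\gamma)\mapsto W\in X$ is $C^1$ and is Lipschitz
on bounded sets. We define the phase $\gamma(t)$ by the ordinary differential
equation in $Y$
\begin{equation}\label{eq:ode}
\gamma_t=2b+\rho\,,\qquad\gamma(0)=0\,.
\end{equation}
The term $2b$ is the expected correction to the speed, and $\rho$ draws $\gamma$
towards $\Gamma$. The solution exists on a maximal interval $[0,T_*)$, and it is
unbounded in $Y$ if $T_*<\infty$. From now on all the quantities in
\eqref{eq:defW} are evaluated along this solution. We decompose
$$U=\Phi+v\,,\qquad \Phi=\varphi+b\chi\,,$$
so that $V=b\chi+v$.

Let $\kappa=\gamma_y$, $\omega=\gamma_t-3\kappa^2$ and
$$\mT=6\kappa\pd_y+3\kappa_y\,,\qquad F(U)=-U_{zz}+(4+\omega)U-3U^2\,.$$
Note that $f_1\mT f_2+f_2\mT f_1=6(\kappa f_1f_2)_y$. In the coordinates $(z,y)$,
the KP-II equation becomes
\begin{equation}\label{eq:U}
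U_t=\pd_zF(U)+\mT U-3\pd_z^{-1}V_{yy}\,.
\end{equation}
Since $(\pd_t-\mL)(\gamma\varphi')=\gamma_t\varphi'+3\kappa_y\varphi$ by
\eqref{eq:soliton}, it follows that
\begin{equation}\label{eq:W}
W_t=\mL W+N\,,\qquad N=-3\kappa^2\varphi'+\omega V_z+\mT V-3(V^2)_z\,.
\end{equation}
Substituting $V=b\chi+v$, we find $N=N_0+N_1-3(v^2)_z$, where
\begin{align*}
N_0&=-3\kappa^2\varphi'+\omega b\chi'-3b^2(\chi^2)'
+(6\kappa b_y+3\kappa_yb)\chi\,,\\
N_1&=\pd_z\{(\omega-6b\chi)v\}+6(\kappa v)_y-3\kappa_yv\,.
\end{align*}
Finally, $F(\Phi)=(\omega-2b)\varphi+\omega b\chi-3b^2\chi^2$ by
\eqref{eq:soliton}. Hence \eqref{eq:U} and \eqref{eq:ode} give
\begin{gather}
\label{eq:v}
v_t=\pd_z\{-v_{zz}+(4+\omega-6\Phi)v-3v^2\}+\mT v+\ell-3\pd_z^{-1}V_{yy}\,,\\
\label{eq:ell}
\ell:=\pd_zF(\Phi)+\mT\Phi-b_t\chi=\rho\varphi'+3\kappa_y\varphi-b_t\chi+N_0\,.
\end{gather}

\section{A local conservation law}
\label{sec:law}
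At $\eta=0$ the resonant modes are driven by $\la\varphi,N\ra$, whose norm in
$L^1(\R_y)$ is only expected to be $O(t^{-1})$. The following form of the
conservation law for $u^2$ shows that it is a divergence up to a better term.
Let $m=\la\chi,\pd_z^{-1}v\ra$ and
\begin{align*}
n&=b\la\chi,v\ra+\tfrac12b^2\la\chi,\chi\ra\,,\\
J&=3\kappa\{4b+b^2\la\chi,\chi\ra+2\la\Phi,v\ra\}
+6b_ym-3(bm)_y+\tfrac32bb_y\,,\\
R&=3\la\Phi_z,v^2\ra-\la\ell,v\ra-3b_{yy}m-\tfrac32b_y^2\,.
\end{align*}
These are functions of $(t,y)$.

\begin{lemma}\label{lem:law}
For $0\le t<T_*$,
$$\la\varphi,N\ra=-n_t+J_y+R\,,\qquad
\frac{d}{dt}\|v\|_{L^2(\R^2)}^2=-2\int_\R R\,dy\,.$$
\end{lemma}
\begin{proof}
Since $N=U_t-\mL V-\gamma_t\varphi'-3\kappa_y\varphi$ and $K\varphi'=0$,
$$\la\varphi,N\ra=\la\varphi,U_t+3\pd_z^{-1}V_{yy}\ra
-3\kappa_y\la\varphi,\varphi\ra\,.$$
We add $n_t=b_t\la\chi,v\ra+b\la\chi,U_t\ra$ and use \eqref{eq:U} to obtain
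\begin{multline*}
\la\varphi,N\ra+n_t=b_t\la\chi,v\ra+\la\Phi,\pd_zF(U)\ra\\
+\{\la\Phi,\mT U\ra-3\kappa_y\la\varphi,\varphi\ra\}
-3b\la\chi,\pd_z^{-1}V_{yy}\ra\,.
\end{multline*}
We have $F(U)=F(\Phi)+F'(\Phi)v-3v^2$, where
$F'(\Phi)=-\pd_z^2+4+\omega-6\Phi$ is symmetric,
$F'(\Phi)\Phi_z=\pd_zF(\Phi)$ and $\la\Phi_z,F(\Phi)\ra=0$. Therefore
$$\la\Phi,\pd_zF(U)\ra=3\la\Phi_z,v^2\ra-\la\pd_zF(\Phi),v\ra\,.$$
The identity for $\mT$ noted before \eqref{eq:U} gives
$$\la\Phi,\mT U\ra-3\kappa_y\la\varphi,\varphi\ra
=3\pd_y\Big\{\kappa\int_\R(\Phi^2-\varphi^2+2\Phi v)\,dz\Big\}-\la\mT\Phi,v\ra\,.$$
Since $\la\chi,\pd_z^{-1}\chi\ra=-\frac12(\int\chi)^2=-\frac12$, we have
$\la\chi,\pd_z^{-1}V\ra=m-\frac12b$, and so
\begin{equation}\label{eq:bm}
-3b\la\chi,\pd_z^{-1}V_{yy}\ra=\pd_y\{6b_ym-3(bm)_y+\tfrac32bb_y\}
-3b_{yy}m-\tfrac32b_y^2\,.
\end{equation}
Adding these and recalling \eqref{eq:ell}, we get the first identity.

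By \eqref{eq:reg}, the function
$q:=\pd_z^{-1}V_y=(\pd_x^{-1}\tu_y)(t,z+\gamma,y)+\kappa U$ belongs to
$H^1(\R^2)$. Hence
$\int V\pd_z^{-1}V_{yy}\,dzdy=-\int qq_z\,dzdy=0$. We multiply \eqref{eq:v} by
$v=V-b\chi$ and integrate to find
$$\frac12\frac{d}{dt}\|v\|_{L^2(\R^2)}^2=\int_\R\big\{\la\ell,v\ra
-3\la\Phi_z,v^2\ra+3b\la\chi,\pd_z^{-1}V_{yy}\ra\big\}\,dy\,.$$
By \eqref{eq:bm}, the right side equals $-\int R\,dy$.
\end{proof}

\section{A priori estimates for the modulation parameters}
\label{sec:apriori}
For $T<T_*$, let
\begin{multline*}
\bM=\bM(T)=\sup_{0\le t\le T}\big\{\tau^{1/4}(\|b\|+\|\kappa\|)\\
+\tau^{3/4}(\|b_y\|+\|\kappa_y\|+\|\rho\|+\|v\|_X)+\|v\|_{L^2(\R^2)}\big\}\,.
\end{multline*}
In this section and the next we assume that $\bM\le1$ and $0\le t\le T$, and we
put $\mu=\eps+\bM^2$. Since $W(0)=V(0)=v_0$ and $\gamma(0)=0$, we have
$\bM(0)\lesssim\eps$.

\begin{lemma}\label{lem:mod}
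We have
$$\tau^{1/4}(\|b\|+\|\kappa\|)+\tau^{3/4}(\|b_y\|+\|\kappa_y\|+\|\rho\|
+\|b_t\|+\|\rho_t\|)\lesssim\mu\,.$$
\end{lemma}

We first collect the bounds for the nonlinear terms. Let
$\sigma(t,\eta)=(\tau^{1/2}+|\eta|\tau)^{-1}$. Then
$\|\sigma\|_{L^2_\eta}=\sqrt2\,\tau^{-3/4}$, and $\tau^{-1}\lesssim\sigma$ for
$|\eta|\le\eta_2$.

\begin{claim}\label{cl:nonlinear}
We have
\begin{gather}
\label{eq:N1}
\|\hat N_0+\hat N_1\|_{H^{-1}_a}+|\hat n|+|\hat J|\lesssim\bM^2\sigma
\quad\text{for $|\eta|\le\eta_2$,}\\
\label{eq:N2}
\|\hat N\|_{L^2(-\eta_2,\eta_2;H^{-2}_a)}\lesssim\bM^2\tau^{-3/4}\,,\\
\label{eq:bt}
\|b_t\|+\|\Gamma_t-2b\|\lesssim\|b_{yy}\|+\|\Gamma_{yy}\|+\bM^2\tau^{-3/4}\,,\\
\label{eq:ell2}
\|e^{a|z|}\ell\|_{L^2(\R^2)}\lesssim\|\rho\|+\|\kappa_y\|+\|b_t\|
+\bM^2\tau^{-3/4}\,,\\
\label{eq:R}
\|R\|_{L^1(\R)}\lesssim\|v\|_X^2+\|e^{a|z|}\ell\|_{L^2(\R^2)}^2+\|b_y\|^2\,.
\end{gather}
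\end{claim}
\begin{proof}
Call $f(t,y)$ \emph{slow} if $\|f\|\lesssim\bM\tau^{-1/4}$ and
$\|f_y\|\lesssim\bM\tau^{-3/4}$. A slow function satisfies
$\|f\|_{L^\infty}\lesssim\bM\tau^{-1/2}$, so products of slow functions are slow.
As $\pd_y$ is bounded on $Y$, the functions $b$, $\kappa$, $\rho$, $b_y$,
$\kappa_y$ and $\omega=2b+\rho-3\kappa^2$ are slow.

If $f_1$ and $f_2$ are slow, then
$\tau^{1/2}\|f_1f_2\|_{L^1}+\tau\|(f_1f_2)_y\|_{L^1}\lesssim\bM^2$. Hence
$$|\widehat{f_1f_2}|\lesssim\bM^2\sigma\,,\qquad
\|f_1f_2\|\lesssim\bM^2\tau^{-3/4}\,.$$
By the Minkowski and Schwarz inequalities, we also have
$$\|\widehat{f_1v}(\cdot,\eta)\|_{L^2_a}\lesssim\|f_1\|\,\|v\|_X
\lesssim\bM^2\tau^{-1}\,.$$
Every term of $N_0$, $N_1$, $n$ and $J$ is obtained from a product $f_1f_2$ or
$f_1v$ by at most one $y$-derivative and a fixed operation in $z$, which is
bounded in the relevant norms. This proves \eqref{eq:N1}. It also proves
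\eqref{eq:ell2}, by \eqref{eq:ell} and the decay of $\varphi$ and $\chi$.

Since $L^1(\R)\subset H^{-1}(\R)$, for every $\eta$,
$$\|\pd_z\widehat{v^2}(\cdot,\eta)\|_{H^{-2}_a}\lesssim\|e^{az}v^2\|_{L^1(\R^2)}
\le\|v\|_{L^2(\R^2)}\|v\|_X\le\bM^2\tau^{-3/4}\,.$$
Together with \eqref{eq:N1}, this gives \eqref{eq:N2}. We obtain \eqref{eq:bt}
by applying $P_1$ and $P_2$ to \eqref{eq:W} and using \eqref{eq:eigen2} and
\eqref{eq:N2}. Finally, \eqref{eq:R} holds because $|\Phi_z|\lesssim e^{2az}$
and $\|m\|\lesssim\|v\|_X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
Since $\Gamma_y=\kappa+\rho_y$, \eqref{eq:bt} gives
$\|b_t\|\lesssim\bM\tau^{-3/4}$. Then \eqref{eq:ell2} and \eqref{eq:R} give
$|\hat R|\lesssim\bM^2\tau^{-3/2}$. For $|\eta|\le\eta_1$, let
\begin{equation}\label{eq:zeta}
\zeta_\pm=\la\hat W,g^*(\pm\eta)\ra+\tfrac12\hat n
=(1\pm i\eta/2)\hat b\pm2i\eta\hat\Gamma+\tfrac12\hat n\,.
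\end{equation}
Recall that $g^*(\pm\eta)=\frac12\varphi\pm\eta\tg(\pm\eta)$. By \eqref{eq:W},
\eqref{eq:eigen} and Lemma~\ref{lem:law},
$$\pd_t\zeta_\pm-\lambda(\pm\eta)\zeta_\pm=\pm\eta\la\hat N,\tg(\pm\eta)\ra
+\tfrac12\{i\eta\hat J-\lambda(\pm\eta)\hat n+\hat R\}\,.$$
As $|\pd_z\tg|\lesssim e^{2az}$, the term $-3(v^2)_z$ of $N$ contributes
$O(\|v\|_X^2)$ to the right side. The other terms are covered by \eqref{eq:N1}
and $|\lambda|\lesssim|\eta|$. Thus
\begin{equation}\label{eq:scalar}
|\pd_t\zeta_\pm-\lambda(\pm\eta)\zeta_\pm|
\lesssim\bM^2(|\eta|\sigma+\tau^{-3/2})\,.
\end{equation}
Moreover, $|\zeta_\pm(0,\eta)|\lesssim\|e^{az}v_0\|_{L^1_yL^2_z}+\bM^2\le\mu$.

The integral of the right side of \eqref{eq:scalar} over $[0,t/2]$ is
$O(\mu(1+|\eta|\tau^{1/2}))$, and on $[t/2,t]$ the right side is
$O(\mu\tau^{-1})$. Since $\Re\lambda(\pm\eta)\le-\eta^2$, Duhamel's formula gives
$$|\zeta_\pm(t,\eta)|\lesssim\mu e^{-\eta^2t/2}(1+|\eta|\tau^{1/2})
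+\mu\tau^{-1}\min(t,\eta^{-2})\lesssim\frac{\mu}{1+\eta^2\tau}$$
for almost every $\eta\in[-\eta_1,\eta_1]$. By \eqref{eq:zeta} and
\eqref{eq:N1}, it follows that
$|\hat b|+|\eta\hat\Gamma|\lesssim\mu\{(1+\eta^2\tau)^{-1}+\sigma\}$.
Plancherel's theorem now yields
$$\tau^{1/4}(\|b\|+\|\Gamma_y\|)+\tau^{3/4}(\|b_y\|+\|\Gamma_{yy}\|)\lesssim\mu\,,$$
and hence $\|b_t\|+\|\Gamma_t-2b\|\lesssim\mu\tau^{-3/4}$ by \eqref{eq:bt}.
By \eqref{eq:ode},
$$\rho_t+\rho=\Gamma_t-2b\,.$$
As $\|\rho(0)\|\lesssim\eps$, we get $\|\rho\|+\|\rho_t\|\lesssim\mu\tau^{-3/4}$.
The bounds for $\kappa=\Gamma_y-\rho_y$ follow.
\end{proof}

\section{The virial estimate and the $L^2$ bound}
\label{sec:virial}
\begin{lemma}\label{lem:virial}
There is a $\delta\in(0,1]$ such that if $\bM\le\delta$, then
$$\tau^{3/4}\|v\|_X+\|v\|_{L^2(\R^2)}\lesssim\mu\,.$$
\end{lemma}

Let $\mE(v)=\int_\R\mE_\eta(\hat v)\,d\eta$. By \eqref{eq:symbol},
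$\mE(v)\ge a^2\|v\|_X^2$. We begin with the potential term.

\begin{claim}\label{cl:potential}
We have $12\int_{\R^2}e^{2az}\varphi v^2\,dzdy\le a\mE(v)+C\mu^2\tau^{-3/2}$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:D} and \eqref{eq:W}, the function $w=D(\eta)\hat W$ satisfies
$$w_t=\mL_0(\eta)w+D(\eta)\hat N\,.$$
Hence \eqref{eq:free} and \eqref{eq:N2} give
$$\|w(t)\|_{L^2(-\eta_2,\eta_2;H^{-4}_a)}\lesssim e^{-3a^3t}\|v_0\|_X
+\bM^2\int_0^t\frac{e^{-3a^3(t-s)}}{(1+s)^{3/4}}\,ds\lesssim\mu\tau^{-3/4}\,.$$
Since $v=W-b\chi+\gamma\varphi'$, Lemma~\ref{lem:D} shows that
$$D(\eta)\hat v=w-\eta^2\pd_z^{-2}(\hat b\chi-\hat\gamma\varphi')\,,$$
and Lemma~\ref{lem:modes}~(2) shows that for $|\eta|\le\eta_1$,
$$|\la\hat v,g_1^*\ra|+|\la\hat v,g_2^*\ra-\hat\rho|
\lesssim\eta^2(|\hat b|+|\hat\gamma|)\,.$$
By Lemma~\ref{lem:mod}, $\|b_{yy}\|+\|\gamma_{yy}\|+\|\rho\|\lesssim\mu\tau^{-3/4}$.
We now apply Lemma~\ref{lem:coercive} to $\hat v(t,\cdot,\eta)$ and integrate in
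$\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:virial}]
We write \eqref{eq:v} as
$$v_t=\mL_0v+\pd_z\{(\omega-6\Phi)v-3v^2\}+\mT v+\ell-3b_{yy}\pd_z^{-1}\chi\,.$$
By \eqref{eq:ell2} and Lemma~\ref{lem:mod},
\begin{equation}\label{eq:ell3}
\|e^{a|z|}\ell\|_{L^2(\R^2)}+\|b_{yy}\pd_z^{-1}\chi\|_X\lesssim\mu\tau^{-3/4}\,.
\end{equation}
We multiply the equation by $e^{2az}v$ and integrate. The term $\mT v$ drops
out, and \eqref{eq:free} gives
\begin{multline*}
\frac12\frac{d}{dt}\|v\|_X^2\le-3a\mE(v)
+\int_{\R^2}e^{2az}(6a\Phi-3\Phi_z-a\omega)v^2\,dzdy\\
+4a\int_{\R^2}e^{2az}v^3\,dzdy+C\mu\tau^{-3/4}\|v\|_X\,.
\end{multline*}
Since $|\varphi'|\le2\varphi$ and $a<1$, we have
$6a\Phi-3\Phi_z-a\omega\le12\varphi+C\bM$. To handle the cubic term, note that
$\int_{\R^2}\fe^{-2}\,d\xi d\eta=\frac\pi2\int_\R(\xi^2+a^2)^{-1}d\xi<\infty$.
The Hausdorff--Young and H\"older inequalities therefore give
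$\|e^{az}v\|_{L^4(\R^2)}^2\lesssim\mE(v)$, and
$$\Big|\int_{\R^2}e^{2az}v^3\,dzdy\Big|
\le\|v\|_{L^2(\R^2)}\|e^{az}v\|_{L^4(\R^2)}^2\lesssim\bM\,\mE(v)\,.$$
Combining these bounds with Claim~\ref{cl:potential}, we obtain
$$\frac12\frac{d}{dt}\|v\|_X^2\le-(2a-C\bM)\mE(v)
+C\mu^2\tau^{-3/2}+C\mu\tau^{-3/4}\|v\|_X\,.$$
If $C\delta\le a$, it follows that
$\frac{d}{dt}\|v\|_X^2+a^3\|v\|_X^2\lesssim\mu^2\tau^{-3/2}$. Since
$\|v(0)\|_X\lesssim\eps$, we conclude that $\|v\|_X\lesssim\mu\tau^{-3/4}$.

Now \eqref{eq:R}, \eqref{eq:ell3} and Lemma~\ref{lem:mod} give
$\|R\|_{L^1}\lesssim\mu^2\tau^{-3/2}$, which is integrable in time. By
Lemma~\ref{lem:law},
$\|v(t)\|_{L^2(\R^2)}^2\le\|v(0)\|_{L^2(\R^2)}^2+C\mu^2\lesssim\mu^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
\begin{proof}
Suppose first that $v_0\in\pd_xC_0^\infty(\R^2)$. By Lemmas~\ref{lem:mod} and
\ref{lem:virial}, there is a constant $C_1$ such that $\bM(0)\le C_1\eps$ and
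$$\bM(T)\le C_1(\eps+\bM(T)^2)\quad\text{whenever $\bM(T)\le\delta$.}$$
Since $\bM(T)$ is continuous, $\bM(T)\le2C_1\eps$ for all $T<T_*$ if $\eps_0$ is
small. Then $\gamma_t$ is bounded in $Y$ by \eqref{eq:ode}, so $T_*=\infty$.
Thus both lemmas hold for all $t\ge0$ with $\mu\lesssim\eps$. Let
$$x(t,y)=4t+\gamma(t,y)\,,\qquad c(t,y)=2+\int_t^{t+1}b(s,y)\,ds\,.$$
The average in time is taken only to keep $c$ of class $C^1$ in the limit below.
By Lemma~\ref{lem:mod}, $c-2$ and $x_y=\kappa$ are slow, which gives
\eqref{phase1}. The same lemma gives $\|c-2-b\|\lesssim\eps\tau^{-3/4}$, and
\eqref{phase2} follows because $x_t-2c=\rho-2(c-2-b)$. By Taylor's formula,
$$|\varphi_c(z)-\Phi|\lesssim e^{-|z|}(|c-2-b|+|c-2|^2)\,.$$
So $\varphi_c-\Phi$ is $O(\eps\tau^{-3/4})$ in both $L^2(\R^2)$ and $X$.
As $U-\varphi_c=v+\Phi-\varphi_c$, Lemma~\ref{lem:virial} gives \eqref{OS} and
\eqref{AS}.

We also note that the first and second derivatives of $c$ and $x$ are bounded on
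$[0,\infty)\times\R$ by a constant depending only on $a$. This follows from
Lemma~\ref{lem:mod}, the properties of $Y$, and the identities
$x_{tt}=2b_t+\rho_t$ and $c_t=b(t+1)-b(t)$.

Now let $v_0$ be arbitrary with $\eps<\eps_0$. The space $\pd_xC_0^\infty(\R^2)$
is dense for the norm that defines $\eps$. Indeed, $C_0^\infty(\R^2)$ is dense,
and if $f\in C_0^\infty(\R^2)$, $\theta\in C_0^\infty(-2,-1)$ and $\int\theta=1$,
then
$$f(x,y)-j^{-1}\theta(x/j)\int_\R f(x_1,y)\,dx_1$$
belongs to $\pd_xC_0^\infty(\R^2)$ and tends to $f$ as $j\to\infty$.
Choose $v_{0,j}\in\pd_xC_0^\infty(\R^2)$ converging to $v_0$ in this norm, and let
$u_j$, $c_j$, $x_j$ be the corresponding functions. By \cite{MST},
$u_j(t)-u(t)\to0$ in $L^2(\R^2)$ for every $t$. Since $c_j$ is uniformly bounded
and $x_j(0,y)=0$, the Arzel\`a--Ascoli theorem gives a subsequence of $(c_j,x_j)$
that converges in $C^1_{loc}([0,\infty)\times\R)$ to a pair $(c,x)$.
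The bound \eqref{phase1} passes to the limit. So do \eqref{OS}, \eqref{phase2}
and \eqref{AS}, by Fatou's lemma, once the square of the norm in \eqref{AS} is
written as
$$\int_{\R^2}e^{2a(x-x_j(t,y))}
|u_j(t,x,y)-\varphi_{c_j(t,y)}(x-x_j(t,y))|^2\,dxdy\,.\qedhere$$
\end{proof}

\appendix
\section{Smooth solutions in weighted spaces}
\label{ap:smooth}
\begin{lemma}\label{lem:smooth}
If $v_0\in\pd_xC_0^\infty(\R^2)$, then \eqref{eq:reg} holds for every $k\ge0$, and
\begin{equation}\label{eq:tu}
\tu_t=\mL_0\tu-3\pd_x(2\varphi\tu+\tu^2)\,.
\end{equation}
\end{lemma}
\begin{proof}
By \cite{MST}, $\tu\in C([0,\infty);H^k(\R^2))$ for every $k$, and
$$\tu(t)=S(t)v_0-3\pd_x\int_0^tS(t-s)(2\varphi\tu+\tu^2)(s)\,ds\,,$$
where $S(t)$ is the unitary group with symbol $e^{it(\xi^3+4\xi-3\eta^2/\xi)}$.
Hence $\tu$ is the $x$-derivative of a function in $C([0,\infty);H^k(\R^2))$.
That function tends to $0$ as $x\to\infty$, so it equals $-\int_x^\infty\tu$.
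This gives \eqref{eq:tu} and the unweighted assertions in \eqref{eq:reg}.

Let $p_j(x)=(e^{-4ax}+j^{-1})^{-1}$. This weight is bounded, satisfies $p_j'>0$
and $p_j'+|p_j'''|\lesssim p_j$, and increases to $e^{4ax}$ as $j\to\infty$.
Fix $T$ and $k$, and let $f=\pd^\alpha\tu$ with $|\alpha|\le k$. On $[0,T]$,
$$f_t=\mL_0f-6(\varphi+\tu)f_x+r\,,\qquad
|r|\le C'\sum_{|\alpha'|\le k}|\pd^{\alpha'}\tu|\,,$$
where $C'$ depends on $T$, $k$ and $\tu$. Integration by parts gives
$$2\int_{\R^2}p_jf\mL_0f=-3\int_{\R^2}p_j'\{f_x^2+(\pd_x^{-1}f_y)^2\}
+\int_{\R^2}(p_j'''-4p_j')f^2\,,$$
and $|\int p_j(\varphi+\tu)ff_x|\le C'\int p_jf^2$ after enlarging $C'$.
By Gronwall's inequality, $\sum_{|\alpha|\le k}\int p_j(\pd^\alpha\tu)^2$ is
bounded on $[0,T]$ uniformly in $j$. Thus $e^{2ax}\tu$ is bounded in $H^k(\R^2)$
on $[0,T]$. The inequality
$\|e^{ax}f\|_{L^2}^2\le\|f\|_{L^2}\|e^{2ax}f\|_{L^2}$ then shows that
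$e^{ax}\tu\in C([0,\infty);H^k(\R^2))$ for every $k$. Since $\pd_x^{-1}$ is bounded
in the weighted spaces, \eqref{eq:tu} shows that $e^{ax}\tu$ is $C^1$ in time.
\end{proof}

\end{document}
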